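# Generalized distance covariance without first moments: exact conditions for consistency, limit laws and tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böttcher, Keller-Ressel and Schilling developed the asymptotic theory of generalized distance covariance under sufficient moment conditions. We replace these by conditions which are necessary and sufficient.

For independent random vectors, the unbiased estimator, multiplied by the sample size, has a limit law if, and only if, both distance variances are finite. This allows infinite first moments. We also determine all distributions for which the scaled plug-in estimator has a limit law after centring. The limit is a centred Gaussian quadratic form plus an independent 1-stable term. The stable term can occur, but never for powers of the Euclidean distance.

Finally, we characterize strong consistency, the existence of Gaussian covariance, and the marginal laws for which the chi-squared test is asymptotically valid or consistent. For example, the classical test is both valid and consistent for Cauchy marginals.

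## 1 Introduction

Székely, Rizzo and Bakirov [17] measure the dependence of random vectors $X\in\mathbb R^m$ and $Y\in\mathbb R^n$ by a weighted $L^2$-distance of characteristic functions. Böttcher, Keller-Ressel and Schilling [4] admit as weights any symmetric Lévy measures $\mu,\nu$ with full support:
$$V^2(X,Y)=\iint|f_{(X,Y)}(s,t)-f_X(s)f_Y(t)|^2\,\mu(ds)\,\nu(dt)\in[0,\infty].$$
This quantity vanishes exactly for independent $X,Y$. The *distance variances* are $V(X)=V(X,X)$ and $V(Y)=V(Y,Y)$, computed with $\mu\otimes\mu$ and $\nu\otimes\nu$, respectively. The associated distances are the negative definite functions
$$\Phi(x)=\int(1-\cos s\cdot x)\,\mu(ds),\qquad \Psi(y)=\int(1-\cos t\cdot y)\,\nu(dt).$$

Let $(X_k,Y_k)$ be i.i.d. copies of $(X,Y)$, and put $\Phi_{kl}=\Phi(X_k-X_l)$, $\Psi_{kl}=\Psi(Y_k-Y_l)$. The value of $V^2$ at the empirical distribution of $N$ observations is
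$$V_N^2=\frac{\Sigma_2}{N^2}-\frac{2\Sigma_3}{N^3}+\frac{\Sigma_4}{N^4},\tag{1}$$
where $\Sigma_2=\sum\Phi_{kl}\Psi_{kl}$, $\Sigma_3=\sum\Phi_{kl}\Psi_{kj}$ and $\Sigma_4=\sum\Phi_{kl}\Psi_{ij}$, with all indices running from $1$ to $N$. Independence is tested by comparing
$$T_N=\frac{NV_N^2}{a_Nb_N},\qquad a_N=\frac1{N^2}\sum_{k,l}\Phi_{kl},\quad b_N=\frac1{N^2}\sum_{k,l}\Psi_{kl},$$
with a quantile of the $\chi_1^2$-distribution.

The limit theorems of [4] assume
$$\mathbb E\Phi(X)+\mathbb E\Psi(Y)<\infty.\tag{2}$$
Then $V_N$ is strongly consistent [4, Thm. 4.4]. Under independence and an additional logarithmic moment condition, $NV_N^2$ converges in law to a Gaussian quadratic form [4, Thm. 4.5]. The level and consistency of the test are derived from these facts [4, Cor. 4.8].

The assumptions have since been relaxed. Böttcher [3] removes the logarithmic condition when $\Phi(X)$ and $\Psi(Y)$ have second moments. Edelmann [6, Thm. 2.1] gives the null limits of $V_N^2$ and of its unbiased version $U_N$ under (2) alone. Janson [10] proves strong consistency in metric spaces under first moments and examines the population quantity beyond them. Diz-Castro, Febrero-Bande and González-Manteiga [5, Thm. 1] prove strong consistency for kernel statistics under a condition which here reads
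$$\mathbb E\sqrt{(1+\Phi(X))(1+\Psi(Y))}<\infty.\tag{3}$$
These limit theorems give sufficient conditions, and those for the null distribution all require (2). Berschneider and Böttcher [1] report signs that related tests are robust when moments fail, and leave this for further study. We address three questions.

1. Exactly when is $V_N$ strongly consistent?
2. Exactly when do the scaled estimators have a limit law under independence, and which laws appear?
3. For which marginal laws does the test keep its level, and for which does it detect every dependence?

Section 2 contains the tools. In Section 3 we show that (3) is necessary even for the boundedness of $V_N$. Section 4 contains the main results, Theorems 4.1 and 4.2, which answer the second question without any prior moment assumption. For the Euclidean distance they replace (2) by the exact condition
$$\mathbb E(|X_1|\wedge|X_2|)^2+\mathbb E(|Y_1|\wedge|Y_2|)^2<\infty.$$
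In Section 5 we show that the level of the test is governed by slow variation of truncated means, and we give an exact criterion for its consistency. Moments of order $2/3$ suffice for consistency, and this exponent is optimal. Section 6 shows that (3) is also the exact condition for Gaussian covariance.

**Notation.** Throughout, neither $X$ nor $Y$ is a.s. constant; otherwise all the estimators vanish. We set $0/0=0$. A bar denotes the mean over $N$ observations, except for complex conjugation in Section 2. The sum $\sum^*$ runs over distinct indices, and $(N)_r=N(N-1)\cdots(N-r+1)$. Positive constants $c,C$ may change from line to line, and $\asymp$ denotes a two-sided bound with such constants. Statements about $X,\Phi,\mu$ apply equally to $Y,\Psi,\nu$.

## 2 Fundamental results

### 2.1 A Hilbert space representation

We use the familiar embedding of negative definite distances, cf. [11, 13]. Let $H_\mu$ consist of all $h\in L^2(\mu;\mathbb C)$ with $h(-s)=\overline{h(s)}$. Since $\mu$ is symmetric, this is a real separable Hilbert space. The functions $\phi(x)(s)=e^{is\cdot x}-1$ belong to $H_\mu$, and
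$$\|\phi(x)-\phi(x')\|^2=2\Phi(x-x'),\qquad \langle\phi(x),\phi(x')\rangle=\Phi(x)+\Phi(x')-\Phi(x-x').$$
Define $\psi(y)\in H_\nu$ in the same way. Products $(h\otimes g)(s,t)=h(s)g(t)$ lie in $H_{\mu\otimes\nu}$.

Let $\xi_k=\phi(X_k)-h$ and $\eta_k=\psi(Y_k)-g$ for arbitrary fixed $h,g$. Then $V_N=\|Z_N\|$, where
$$Z_N=\frac1N\sum_k\xi_k\otimes\eta_k-\bar\xi_N\otimes\bar\eta_N,\qquad\text{and}\qquad a_N=\frac1N\sum_k\|\xi_k-\bar\xi_N\|^2.\tag{4}$$
Let $K=(\langle\xi_k,\xi_l\rangle)$ and $L=(\langle\eta_k,\eta_l\rangle)$ be the Gram matrices and $P=I-N^{-1}\mathbf 1\mathbf 1^\top$. Then
$$N^2V_N^2=\operatorname{tr}(PKPL)=\operatorname{tr}(KL)-\frac2N\mathbf 1^\top KL\mathbf 1+\frac1{N^2}(\mathbf 1^\top K\mathbf 1)(\mathbf 1^\top L\mathbf 1).\tag{5}$$
We also write $\bar\phi_N=N^{-1}\sum_k\phi(X_k)$ and
$$\Phi_X(x)=\int|e^{is\cdot x}-f_X(s)|^2\,\mu(ds),\qquad A_N=\sum_{k\le N}(1+\Phi(X_k)).$$
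The analogues of the last two quantities for $Y$ are $\Psi_Y$ and $B_N$.

**Lemma 2.1.** *There is $c>0$ such that the following hold.*

a) *Almost surely, $\inf_x\|\phi(x)-\bar\phi_N\|\ge c$ for all large $N$.*

b) *If $1-f_X\in L^2(\mu)$, then $\Phi_X\asymp1+\Phi$.*

c) *Almost surely, $cA_N\le Na_N\le2A_N$ for all large $N$.*

*Proof.* Since $X$ is not constant, $|f_X|<1$ on a non-empty open set. By full support there is a compact $E\subset\mathbb R^m\setminus\{0\}$ with $\delta:=\int_E(1-|f_X|)^2d\mu>0$. Let $f_N$ be the empirical characteristic function. The strong law, Fubini's theorem and bounded convergence give
$$\inf_x\|\phi(x)-\bar\phi_N\|^2\ge\int_E(1-|f_N|)^2\,d\mu\longrightarrow\delta\quad\text{a.s.}$$
This proves a). In the same way $\Phi_X\ge\delta$. Together with $|\sqrt{\Phi_X}-\sqrt{2\Phi}|\le\|1-f_X\|$, this proves b).

Fix $\rho$ with $\mathbb P(\Phi(X)\le\rho)>1/2$. Let $\tilde X,\tilde X'$ be any i.i.d. vectors with $\mathbb P(\Phi(\tilde X)\le\rho)\ge1/2$. Using $\Phi(x)\le2\Phi(x-x')+2\Phi(x')$ and conditioning on $\Phi(\tilde X')\le\rho$, we get
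$$\mathbb E\Phi(\tilde X)\le4\,\mathbb E\Phi(\tilde X-\tilde X')+2\rho.\tag{6}$$
For large $N$ this applies to the empirical distribution, so $A_N/N\le4a_N+2\rho+1$. By a) and (4), $a_N$ is eventually bounded below by a positive constant. The lower bound in c) follows. The upper bound follows from (4) with $h=0$. ∎

The next lemma is the usual computation of a permutation mean.

**Lemma 2.2.** *If $X,Y$ are independent, then $\mathbb ET_N\le N/(N-1)$.*

*Proof.* Average $PLP$ over all permutations of $Y_1,\dots,Y_N$. The result has constant diagonal, constant off-diagonal entries, zero row sums and trace $Nb_N$. Hence it equals $\frac{Nb_N}{N-1}P$. By (5), the average of $V_N^2$ is $a_Nb_N/(N-1)$. The permutations change neither $a_Nb_N$ nor the law of the sample. ∎

### 2.2 Distance variance

Put $R_X(s,t)=f_X(s-t)-f_X(s)\overline{f_X(t)}$, so that $V(X)=\|R_X\|_{L^2(\mu\otimes\mu)}$. Since $R_X$ is continuous and not identically zero, $V(X)>0$. Set
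$$\Delta^\Phi_{ij,kl}=\Phi_{ik}-\Phi_{il}-\Phi_{jk}+\Phi_{jl}=-\langle\phi(X_i)-\phi(X_j),\phi(X_k)-\phi(X_l)\rangle.\tag{7}$$
Such four-point expressions are studied in [10, 11]. We need the following facts with no moment assumption.

**Lemma 2.3.**

a) *In $[0,\infty]$ we have $\mathbb E(\Delta^\Phi_{12,34})^2=4V^2(X)$.*

b) *$V(X)<\infty$ if, and only if, $\mathbb E\langle\phi(X_1),\phi(X_2)\rangle^2<\infty$.*

c) *If $V(X)<\infty$, then $1-f_X\in L^2(\mu)$. For the choice $\xi_k(s)=e^{is\cdot X_k}-f_X(s)$ we have $\mathbb EK_{12}^2=V^2(X)$ and $\mathbb E(K_{12}\mid X_2)=0$.*

*Proof.* Let $\chi,\chi'$ be i.i.d. measurable random functions in $H_\mu$ with $|\chi(s)|\le2$. We claim that
$$\mathbb E\langle\chi,\chi'\rangle^2=\iint\big|\mathbb E\,\chi(s)\overline{\chi(t)}\big|^2\,\mu(ds)\,\mu(dt).\tag{8}$$
If $\|\chi\|$ is bounded, this is Fubini's theorem. Apply that case to $\chi(s)1_{\{|s|>1/j\}}$ and let $j\to\infty$. Fatou's lemma on the left gives "$\le$". Then apply it to $\chi1_{\{\|\chi\|\le j\}}$. Fatou's lemma on the right gives "$\ge$".

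The choice $\chi=\phi(X_1)-\phi(X_2)$ proves a). By (7), the "if" part of b) follows.

Now let $V(X)<\infty$. If $h\in H_\mu$ vanishes near the origin, then $h\in L^1(\mu)$, and
$$\operatorname{Var}\langle\phi(X),h\rangle=\iint R_X(s,t)\overline{h(s)}h(t)\,\mu(ds)\,\mu(dt)\le V(X)\|h\|^2.\tag{9}$$
For $h_j=(f_X-1)1_{\{|s|>1/j\}}$, the mean of $\langle\phi(X),h_j\rangle$ is $\|h_j\|^2$. By Chebyshev's inequality,
$$\|h_j\|\le\|\phi(X)\|+2\sqrt{V(X)}$$
with probability at least $3/4$. Thus $\sup_j\|h_j\|<\infty$, which means $1-f_X\in L^2(\mu)$.

For $\chi=\phi(X)$, the kernel in (8) is $R_X(s,t)+(f_X(s)-1)\overline{(f_X(t)-1)}$. It is square integrable, which completes b). For $\chi=\xi_1$ we get $\mathbb EK_{12}^2=V^2(X)$.

By (9) and Fatou's lemma, $h\mapsto\langle\xi_1,h\rangle$ is a bounded map from $H_\mu$ to $L^2(\mathbb P)$. Its values are centred when $h$ vanishes near the origin, hence for all $h$. This gives $\mathbb E(K_{12}\mid X_2)=0$. ∎

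If both distance variances are finite, we centre $\xi_k,\eta_k$ as in part c). The spectral theorem for Hilbert–Schmidt kernels gives the $L^2$-expansions
$$K_{12}=\sum_i\lambda_ie_i(X_1)e_i(X_2),\qquad L_{12}=\sum_j\kappa_j\tilde e_j(Y_1)\tilde e_j(Y_2).\tag{10}$$
Both systems of eigenfunctions are orthonormal and centred, and $\sum\lambda_i^2=V^2(X)$, $\sum\kappa_j^2=V^2(Y)$.

## 3 Consistency of the estimator

**Theorem 3.1 (Consistency).** *The following assertions are equivalent.*

a) *Condition (3) holds.*

b) *$V(X,Y)<\infty$ and $V_N\to V(X,Y)$ a.s.*

c) *$\sup_NV_N<\infty$ with positive probability.*

The implication a)⇒b) is contained in [5, Thm. 1]. Our contribution is the converse.

*Proof.* Take $\xi_k=\phi(X_k)$ and $\eta_k=\psi(Y_k)$. Under (3), the vectors $\xi_1$, $\eta_1$ and $\xi_1\otimes\eta_1$ are Bochner integrable. The strong law in Hilbert spaces and (4) give $Z_N\to f_{(X,Y)}-f_X\otimes f_Y$ in norm, a.s. So a) implies b), which clearly implies c).

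Assume c). From (4) we get the recursion
$$NZ_N-(N-1)Z_{N-1}=\frac{N-1}N\,(\xi_N-\bar\xi_{N-1})\otimes(\eta_N-\bar\eta_{N-1}).$$
Hence, on an event of positive probability,
$$\|\xi_N-\bar\xi_{N-1}\|\,\|\eta_N-\bar\eta_{N-1}\|=O(N).\tag{11}$$
By Lemma 2.1.a), both factors are eventually bounded away from zero, so each is $O(N)$. Thus $\|\bar\xi_N-\bar\xi_{N-1}\|=O(1)$. It follows that $\|\bar\xi_N\|=O(N)$, and then $\|\xi_N\|=O(N)$.

By the second Borel–Cantelli lemma, a non-negative i.i.d. sequence which is $O(N)$ with positive probability has finite mean. Therefore $\mathbb E\|\xi_1\|<\infty$, and $\bar\xi_N$ is a.s. bounded. The same holds for $\bar\eta_N$. Using Lemma 2.1.a) again, (11) becomes
$$(1+\|\xi_N\|)(1+\|\eta_N\|)=O(N).$$
A second application of the Borel–Cantelli lemma proves (3). ∎

**Remark 3.2.** For $Y=X$ and $\nu=\mu$, the theorem shows that the sample distance variance is a.s. unbounded whenever $\mathbb E\Phi(X)=\infty$. This can happen while $V(X)<\infty$, see Example 4.7. So finiteness of the population value does not ensure strong consistency.

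## 4 Limit laws under independence

In this section $X$ and $Y$ are independent. For $N\ge4$, the unbiased estimator of [16, 9] is
$$\begin{aligned}U_N&=\frac1{4(N)_4}\sum\nolimits^*\Delta^\Phi_{ij,kl}\Delta^\Psi_{ij,kl}\\&=\frac{\sum^*\Phi_{kl}\Psi_{kl}}{(N)_2}-\frac{2\sum^*\Phi_{kl}\Psi_{kj}}{(N)_3}+\frac{\sum^*\Phi_{kl}\Psi_{ij}}{(N)_4}\\&=\frac1{N(N-3)}\Big(\Sigma_2-\frac{2\Sigma_3}{N-2}+\frac{\Sigma_4}{(N-1)(N-2)}\Big).\end{aligned}\tag{12}$$

### 4.1 The limit theorems

If the distance variances are finite, we put
$$Q=\sum_{i,j}\lambda_i\kappa_j(\gamma_{ij}^2-1),\qquad W=\Phi_X(X)\Psi_Y(Y),\qquad m_N=\mathbb E(W\wedge N),$$
where the $\gamma_{ij}$ are independent standard normal variables. The series converges in $L^2$. By Lemmas 2.1 and 2.3, $W\asymp(1+\Phi(X))(1+\Psi(Y))$.

For a Lévy measure $\Pi$ on $(0,\infty)$, let $J_\Pi$ be independent of $Q$ with
$$\mathbb Ee^{i\theta J_\Pi}=\exp\int\big(e^{i\theta x}-1-i\theta(x\wedge1)\big)\,\Pi(dx).\tag{13}$$
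For $\Pi(dx)=\tau x^{-2}dx$ we write $J_\tau$. Thus $J_0=0$, and $J_\tau$ is totally skewed and 1-stable for $\tau>0$.

**Theorem 4.1 (Unbiased estimator).** *If $V(X)+V(Y)<\infty$, then $NU_N\xrightarrow{d}Q$. Otherwise, for any constants $c_N$, no subsequence of $NU_N-c_N$ is tight.*

**Theorem 4.2 (Plug-in estimator).**

a) *There are constants $c_N$ such that $NV_N^2-c_N$ is tight if, and only if,*
$$V(X)+V(Y)<\infty\quad\text{and}\quad\sup_{t>0}t\,\mathbb P(W>t)<\infty.\tag{14}$$

b) *There are constants $c_N$ such that $NV_N^2-c_N$ converges in law if, and only if, (14) holds and $\tau=\lim_{t\to\infty}t\,\mathbb P(W>t)$ exists. In this case*
$$NV_N^2-m_N\xrightarrow{d}Q+J_\tau.$$

c) *$NV_N^2$ itself is tight if, and only if, (2) holds. In this case it converges in law to $Q+\mathbb EW$.*

The convergence in c) is the result of [4, 6]. Given Lemma 2.3, the convergence in Theorem 4.1 is an instance of the classical theorem on degenerate U-statistics [14, Sec. 5.5.2].

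The proofs rest on three lemmas. The first uses randomization, as do Giné and Zinn [8] in their converse to the limit theorem for completely degenerate U-statistics. Here we randomize by exchanging observations, which preserves the empirical marginals.

**Lemma 4.3.** *Let $V(X)+V(Y)=\infty$, and let $F_N$ be $NU_N-c_N$ or $NV_N^2-c_N$ for arbitrary constants $c_N$. Then $\liminf_N\mathbb P(|F_N|>M)\ge1/144$ for every $M$.*

*Proof.* Take independent fair signs $\varepsilon_k$, $k\le N/2$, independent of the sample. Exchange $Y_{2k-1}$ and $Y_{2k}$ whenever $\varepsilon_k=-1$. The resulting statistic $F_N(\varepsilon)$ has the law of $F_N$.

Fix the sample. As a function of $\varepsilon$, the sum $\Sigma_4$ is constant. The sum $\Sigma_3$ is affine, because a row sum of $(\Psi_{kl})$ depends only on which observation occupies that row. The sum $\Sigma_2$ is a multilinear polynomial of degree at most two. Its coefficient of $\varepsilon_k\varepsilon_l$, $k<l$, is
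$$d_{kl}=\tfrac12\,\Delta^\Phi_{(2k-1)(2k),(2l-1)(2l)}\,\Delta^\Psi_{(2k-1)(2k),(2l-1)(2l)}.$$
By (1), (12) and the orthogonality of the monomials,
$$\mathbb E_\varepsilon F_N(\varepsilon)^2\ge N^{-2}\sum_{k<l\le N/2}d_{kl}^2.$$
Both distance variances are strictly positive, so $\mathbb Ed_{12}^2=4V^2(X)V^2(Y)=\infty$ by Lemma 2.3. The strong law for U-statistics, applied to $d_{kl}^2\wedge j$ for each $j$, shows that the right-hand side tends to infinity a.s.

Bonami's inequality [2] states that $\mathbb EF^4\le81(\mathbb EF^2)^2$ for every polynomial $F$ of degree at most two in independent fair signs. By the Paley–Zygmund inequality,
$$\mathbb P_\varepsilon\big(F_N(\varepsilon)^2\ge\tfrac14\mathbb E_\varepsilon F_N(\varepsilon)^2\big)\ge\frac9{16\cdot81}=\frac1{144}.$$
Integrating over the sample proves the claim. ∎

Now assume that the distance variances are finite, and use the centred Gram matrices of (10). Put $u_k=K_{kk}$, $v_k=L_{kk}$ and $W_k=u_kv_k$. The $W_k$ are i.i.d. copies of $W$. Define
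$$Q_N=\frac1N\sum_{k\ne l}K_{kl}L_{kl},\qquad D_N=\bar W_N+\frac{\bar u_N\bar v_N}N.$$
Lemma 2.1.b) gives $u_k,v_k\ge c$, and therefore
$$\bar u_N+\bar v_N\le C\,\bar W_N,\qquad D_N\ge c.\tag{15}$$

**Lemma 4.4.** *If $V(X)+V(Y)<\infty$, then $Q_N=O_{\mathbb P}(1)$ and*
$$NU_N=Q_N+O_{\mathbb P}(N^{-1/2}),\qquad NV_N^2=Q_N+\big(1+O_{\mathbb P}(N^{-1/2})\big)D_N.$$

*Proof.* By Lemma 2.3.c) and independence, the products $K_{kl}L_{ij}$ with $k<l$, $i<j$ are orthogonal. Each has $L^2$-norm $V(X)V(Y)$. So the sums
$$S_2=\sum\nolimits^*K_{kl}L_{kl},\qquad S_3=\sum\nolimits^*K_{kl}L_{kj},\qquad S_4=\sum\nolimits^*K_{kl}L_{ij}$$
satisfy $\mathbb ES_r^2=O(N^r)$. In particular $Q_N=S_2/N=O_{\mathbb P}(1)$. By (7), we may replace $\Phi_{kl},\Psi_{kl}$ with $K_{kl},L_{kl}$ in the first two lines of (12). This proves the formula for $U_N$.

In (5), split $K$ and $L$ into their diagonal and off-diagonal parts. The two diagonal parts contribute $(N-2)\bar W_N+\bar u_N\bar v_N$. The two off-diagonal parts contribute
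$$S_2-\frac2N(S_2+S_3)+\frac1{N^2}(2S_2+4S_3+S_4)=NQ_N+O_{\mathbb P}(N^{1/2}).$$
One mixed term is $\sum_ku_kz_k$, where
$$z_k=-\frac2N\sum_{l\ne k}L_{kl}+\frac1{N^2}\sum\nolimits^*L_{ij}.$$
The $z_k$ are independent of the $X$-sample, and $\mathbb E|z_k|\le4V(Y)N^{-1/2}$. By Markov's inequality, conditionally on the $X$-sample, this term is $O_{\mathbb P}(N^{1/2})\bar u_N$. The other mixed term is $O_{\mathbb P}(N^{1/2})\bar v_N$. Divide by $N$ and use (15). ∎

**Lemma 4.5.** *If $V(X)+V(Y)<\infty$, then $Q_N\xrightarrow{d}Q$.*

*Suppose that (14) holds, and put $\Pi_N=N\,\mathbb P(W/N\in\cdot\,)$. Every subsequence has a further subsequence along which $\Pi_N$ converges vaguely on $(0,\infty)$ to a Lévy measure $\Pi$. Along any such subsequence,*
$$(Q_N,\bar W_N-m_N)\xrightarrow{d}(Q,J_\Pi).$$

*Proof.* Fix $d$. The vectors $\Gamma_k=(e_i(X_k)\tilde e_j(Y_k))_{i,j\le d}$ are centred and have identity covariance. Put
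$$Q_N^{(d)}=\sum_{i,j\le d}\lambda_i\kappa_j\Big[\Big(\frac1{\sqrt N}\sum_k\Gamma_{k,ij}\Big)^2-\frac1N\sum_k\Gamma_{k,ij}^2\Big].$$
By (10), $\mathbb E(Q_N-Q_N^{(d)})^2\le2\sum_{i\vee j>d}\lambda_i^2\kappa_j^2$ for all $N$. The central limit theorem and the law of large numbers, followed by $d\to\infty$, give $Q_N\xrightarrow{d}Q$.

Under (14) we have $\Pi_N(x,\infty)\le C/x$, and hence $\int_{(0,\epsilon]}x^2\,\Pi_N(dx)\le2C\epsilon$. Helly's theorem provides the subsequence. The same bounds show that the integral in (13), taken with respect to $\Pi_N$, converges to the one for $\Pi$.

Put $E_1=e^{i\theta W_1/N}-1$. By (14),
$$\mathbb E|E_1|=O(N^{-1}\log N),\qquad\mathbb E|E_1|^2=O(N^{-1}).$$
Consequently, along the subsequence,
$$\mathbb Ee^{i\theta(\bar W_N-m_N)}=\exp\big(N\mathbb EE_1-i\theta m_N+o(1)\big)\longrightarrow\mathbb Ee^{i\theta J_\Pi}.$$

It remains to prove asymptotic independence. Put $E_2=e^{i\vartheta\cdot\Gamma_1/\sqrt N}-1$. The joint characteristic function of $\bar W_N$ and $N^{-1/2}\sum_k\Gamma_k$ at $(\theta,\vartheta)$ differs from the product of the marginal ones by at most
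$$N\,|\mathbb EE_1E_2-\mathbb EE_1\,\mathbb EE_2|.$$
Since $|E_2|\le C|\Gamma_1|/\sqrt N$, we have $N|\mathbb EE_1\,\mathbb EE_2|\to0$. Moreover, for every $M$, the Cauchy–Schwarz inequality gives
$$N\,\mathbb E|E_1E_2|\le CM\frac{\log N}{\sqrt N}+C\big(\mathbb E|\Gamma_1|^21_{\{|\Gamma_1|>M\}}\big)^{1/2}.$$
So the difference tends to zero. Hence $Q_N^{(d)}$ and $\bar W_N-m_N$ converge jointly to independent limits. Now let $d\to\infty$ as before. ∎

*Proof of Theorem 4.1.* Combine Lemmas 4.3, 4.4 and 4.5. ∎

*Proof of Theorem 4.2.* a) Assume (14). By Lemma 4.5, $\bar W_N-m_N$ is tight. Also $m_N=O(\log N)$. Lemma 4.4 and (15) yield
$$NV_N^2=Q_N+\bar W_N+o_{\mathbb P}(1).\tag{16}$$
Thus $NV_N^2-m_N$ is tight.

Conversely, let $NV_N^2-c_N$ be tight. The distance variances are finite by Lemma 4.3. The $c_N$ are bounded below, so we may assume $c_N\ge1$. We first recover (16), although no tail bound for $W$ is available yet.

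By Lemma 4.4 there is $M$ such that, for all large $N$,
$$\mathbb P\big(|D_N-c_N|\le c_N/100+M\big)>4/5.\tag{17}$$
Divide a sample of size $2N$ into two halves. Let $D^{ij}$ be $D_N$ computed from the $i$th half of the $X$-sample and the $j$th half of the $Y$-sample. By independence, each $D^{ij}$ has the law of $D_N$. The definition of $D_N$ gives
$$D_{2N}\le\tfrac12(D^{11}+D^{22})+\tfrac18(D^{12}+D^{21}).$$
The five events in (17) belonging to these variables have a common point. Hence $0.99\,c_{2N}-M\le\frac54(1.01\,c_N+M)$, and so
$$c_{2N}\le1.3\,c_N+3M.$$
Since $1.3<2^{2/5}$, we get $D_N=O_{\mathbb P}(N^{2/5})$ along the powers of two. This extends to all $N$, because $N^3D_N$ is increasing. By (15), $\bar u_N\bar v_N/N=O_{\mathbb P}(N^{-1/5})$. Lemma 4.4 now gives (16).

It follows that $\bar W_N-c_N$ is tight. So is $N^{-1}\sum_k(W_k-W_k')$, where $(W_k')$ is an independent copy of $(W_k)$. By Lévy's inequality for symmetric variables, a sufficiently large $M$ satisfies
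$$\mathbb P\Big(\max_{k\le N}|W_k-W_k'|>MN\Big)\le2\,\mathbb P\Big(\Big|\sum_{k\le N}(W_k-W_k')\Big|>MN\Big)\le\frac12$$
for all $N$. Thus $N\,\mathbb P(|W_1-W_1'|>MN)\le\log2$. For a median $w_0$ of $W$ we have $\mathbb P(W>t+w_0)\le2\,\mathbb P(|W_1-W_1'|>t)$. This proves (14).

b) Suppose that (14) holds and $\tau$ exists. Then $\Pi_N\to\tau x^{-2}dx$ vaguely. The limit law follows from (16) and Lemma 4.5.

Conversely, let $NV_N^2-c_N$ converge in law. By a), (14) holds and $c_N-m_N$ is bounded. So the laws of $Q+J_\Pi$, for all vague limit points $\Pi$ of $(\Pi_N)$, agree up to translation. The characteristic function of $Q$ has modulus
$$\prod_{i,j}(1+4\theta^2\lambda_i^2\kappa_j^2)^{-1/4}>0.$$
Therefore the laws of the $J_\Pi$ also agree up to translation. Uniqueness in the Lévy–Khintchine formula shows that there is only one limit point $\Pi$. If $x>0$ is not an atom of $\Pi$, then $N\,\mathbb P(W>Nx)\to\Pi(x,\infty)$. By monotonicity of the tail, $t\,\mathbb P(W>t)\to x\,\Pi(x,\infty)$.

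c) If $NV_N^2$ is tight, then (14) holds and $NV_N^2-m_N$ is tight too. So $m_N$ is bounded and $\mathbb EW<\infty$, which is equivalent to (2). Conversely, (2) makes the distance variances finite by Lemma 2.3.b) and the Cauchy–Schwarz inequality. It also gives $\tau=0$ and $m_N\to\mathbb EW$, so b) applies. ∎

### 4.2 Powers of the Euclidean distance

For the distances of [17], the conditions of the two theorems coincide. The Lorentz-type condition (18) and the kernel bounds below go back to Janson's analysis [10] of the population quantity.

**Corollary 4.6.** *Let $\Phi(x)=|x|^\alpha$ and $\Psi(y)=|y|^\beta$ with $\alpha,\beta\in(0,2)$. If*
$$\mathbb E(|X_1|\wedge|X_2|)^{2\alpha}+\mathbb E(|Y_1|\wedge|Y_2|)^{2\beta}<\infty,\tag{18}$$
*then $NU_N$ and $NV_N^2-m_N$ both converge in law to $Q$. Otherwise neither statistic has a tight subsequence, under any deterministic centring.*

*Proof.* Consider the shells $\{\Phi<2\}$ for $j=0$ and $\{2^j\le\Phi<2^{j+1}\}$ for $j\ge1$. Let $p_j$ be the probability that $X$ lies in the $j$th shell, and put $q_j=2^jp_j$. Let $k(x,x')$ denote either $\langle\phi(x),\phi(x')\rangle$ or $\Phi(x)\wedge\Phi(x')$.

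For $|x|\le|x'|$ we have $|k(x,x')|\le2|x|^\alpha$ if $\alpha\le1$. If $\alpha>1$, the mean value theorem gives $|k(x,x')|\le C|x||x'|^{\alpha-1}$. With $\epsilon=(1\wedge\alpha^{-1})-\frac12>0$, it follows that
$$\mathbb Ek(X_1,X_2)^2\le C\sum_{i\le j}q_iq_j4^{-\epsilon(j-i)}\le C\sum_jq_j^2.$$
For $j\ge1$, the $j$th shell can be partitioned into $M$ sets of diameter at most $2^{j/\alpha}$, with $M$ independent of $j$. If $x,x'$ lie in the same set, then $k(x,x')\ge2^j$. By the Cauchy–Schwarz inequality,
$$\mathbb Ek(X_1,X_2)^2\ge M^{-1}\sum_{j\ge1}q_j^2.$$
By Lemma 2.3.b), (18) is therefore equivalent to $V(X)+V(Y)<\infty$. Both conditions say that $q$ and its analogue $\tilde q$ for $Y$ are square summable.

The convolution of two square summable sequences tends to zero. We have $W\le C2^{i+j}$ when $X$ and $Y$ lie in their $i$th and $j$th shells. Hence
$$2^r\,\mathbb P(W>C2^r)\le\sum_{l>r}2^{r-l}(q*\tilde q)_l\longrightarrow0.$$
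So $\tau=0$, and the assertions follow from Theorems 4.1, 4.2 and Lemma 4.3. ∎

**Example 4.7.** Let $\alpha=\beta=1$, and let the tails of $|X|$ and $|Y|$ be asymptotic to $t^{-1}(\log t)^{-\varrho}$. Condition (2) requires $\varrho>1$, whereas (18) holds exactly for $\varrho>1/2$.

**Example 4.8 (The stable term occurs).** Let $m=n=1$, and let $\mu$ be the sum of the standard normal law and
$$\sum_{j\ge1}\frac j2\big(\delta_{\pi2^{-j}}+\delta_{-\pi2^{-j}}\big).$$
This is a symmetric Lévy measure with full support. The number $|e^{i\pi2^{l-j}}-1|$ is zero for $j<l$ and at most $\pi2^{l-j}$ for $j\ge l$. Put $c_0=\sum_{j\ge0}(1-\cos\pi2^{-j})$. For integers $1\le l\le l'$ we obtain
$$\Phi(2^l)=c_0l+O(1),\qquad|\langle\phi(2^l),\phi(2^{l'})\rangle|\le4+Cl'2^{l-l'}.$$
Let $X=2^R$, where $R$ is integer valued with $\mathbb P(R\ge l)=l^{-p}$ for $l\ge1$, and $\frac12<p\le1$. Then
$$\mathbb E\langle\phi(X_1),\phi(X_2)\rangle^2\le C+C\sum_{l\le l'}l^{-1-p}(l')^{1-p}4^{l-l'}\le C+C\sum_ll^{-2p}<\infty.$$
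So $V(X)<\infty$. Let $Y$ be uniform on $\{0,1\}$. Then $\Psi_Y(Y)=\Psi(1)/2$, and $W\sim c_0\Psi(1)R$ as $R\to\infty$.

For $p=1$, Theorem 4.2.b) applies with $\tau=c_0\Psi(1)>0$. For $p<1$, no deterministic centring makes $NV_N^2$ tight. In both cases $NU_N\xrightarrow{d}Q$.

## 5 Level and power of the test

The statistic $T_N$ is self-normalized, so the test can work even when the distance variances are infinite. Put
$$w_X=1+\Phi(X),\qquad\ell_X(t)=\mathbb E(w_X\wedge t).$$
The function $\ell_X(t)/t$ is continuous, decreases from $1$ to $0$, and is strictly decreasing where it is below $1$. So for $N\ge2$ there is a unique $r_X(N)$ with
$$r_X(N)=N\,\ell_X(r_X(N)),$$
and $r_X(N)\ge N$. Define $w_Y,\ell_Y,r_Y$ analogously.

### 5.1 The level

The relevant condition is
$$t\,\mathbb P(w_X>t)=o(\ell_X(t)),\qquad t\to\infty.\tag{S}$$
It is equivalent to slow variation of $\ell_X$, since $\ell_X(2t)-\ell_X(t)$ lies between $t\,\mathbb P(w_X>2t)$ and $t\,\mathbb P(w_X>t)$. It holds whenever $\mathbb E\Phi(X)<\infty$. Conditions of this kind describe when a maximum is negligible against a sum [12] and when Student's statistic is asymptotically normal [7].

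We use the following theorem of Székely and Bakirov [15]. If the $\gamma_k$ are independent standard normal variables, $\alpha_k\ge0$ and $\sum\alpha_k\le1$, then
$$\mathbb P\Big(\sum_k\alpha_k\gamma_k^2\ge x\Big)\le\mathbb P(\chi_1^2\ge x)\qquad\text{for }x\ge x_0:=1.5365.\tag{19}$$
This covers all significance levels up to $0.215$.

**Theorem 5.1.**

a) *If $X,Y$ are independent and both satisfy (S), then*
$$\limsup_N\mathbb P(T_N>x)\le\mathbb P(\chi_1^2>x)\qquad\text{for all }x>x_0.$$

b) *If $X$ violates (S), there is $c>0$ with the following property. For every sufficiently large $x$, some two-valued $Y$, independent of $X$, satisfies*
$$\limsup_N\mathbb P(T_N>x)\ge c/x.$$

Thus (S) defines the largest class of marginal laws which contains the two-point laws and on which the test is asymptotically valid at all small levels. Outside this class, the bound of order $1/x$ from Lemma 2.2 cannot be improved uniformly in $Y$.

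*Proof.* a) *Step 1: truncation.* Write $r=r_X(N)$. By (S), $N\,\mathbb P(w_X>r)\to0$. We may therefore replace $X$ by $\tilde X=X1_{\{w_X\le r\}}$, and likewise $Y$ by $\tilde Y$.

Let $\sigma^2=\mathbb E\Phi(\tilde X_1-\tilde X_2)$. By Fatou's lemma it stays away from zero as $N\to\infty$. By (6) and (S), for large $N$,
$$\sigma^2\ge c\,(1+\mathbb E\Phi(\tilde X))\ge c\,\big(\ell_X(r)-r\,\mathbb P(w_X>r)\big)\ge\tfrac c2\,\ell_X(r).$$
Suppressing the dependence on $N$, put
$$\xi=\frac{\phi(\tilde X)-\mathbb E\phi(\tilde X)}\sigma,\qquad\Lambda_X=\frac{w_X\wedge r}{\ell_X(r)}.$$
Then $\mathbb E\|\xi\|^2=\mathbb E\Lambda_X=1$ and $\|\xi\|^2\le C(1+\Lambda_X)$. Define $\eta$ and $\Lambda_Y$ in the same way. The vector $\zeta=\xi\otimes\eta$ is centred, with $\mathbb E\|\zeta\|^2=1$.

The function
$$\omega(t)=\frac{\mathbb E(w_X\wedge t)^2}{t\,\ell_X(t)}=\frac{2\int_0^ts\,\mathbb P(w_X>s)\,ds}{t\,\ell_X(t)}$$
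is at most $1$, and it tends to zero by (S). Hence $\mathbb E\Lambda_X^2=N\omega(r)=o(N)$. Chebyshev's inequality gives $N^{-1}\sum_k\|\xi_k\|^2\to1$ in probability. Also $\mathbb E\|\bar\xi_N\|^2=1/N$. The same facts hold for $Y$, so (4) yields
$$T_N=\Big\|N^{-1/2}\sum_k\zeta_k\Big\|^2+o_{\mathbb P}(1).\tag{20}$$

*Step 2: large products are rare.* We claim that
$$\epsilon_N:=N\,\mathbb E\big(1\wedge\|\zeta\|^2/N\big)^2\longrightarrow0.\tag{21}$$
Put $y=1+\Lambda_Y$. Then $\mathbb Ey=2$, $\mathbb Ey^2=o(N)$ and $\|\zeta\|^2\le C(y+\Lambda_Xy)$. It suffices to treat the term $\Lambda_Xy$.

Condition on $y$ and set $t=r/y\le r$. Since $\Lambda_Xy/N\le w_X/t$,
$$N\,\mathbb E\big[(1\wedge\Lambda_Xy/N)^2\mid y\big]\le\frac{N\omega(t)\ell_X(t)}t\le y\,\omega(r/y).$$
As $r\ge N$, for every $M$ we have
$$\mathbb E[y\,\omega(r/y)]\le2\sup_{t\ge M}\omega(t)+\mathbb E[y1_{\{y>N/M\}}]\le2\sup_{t\ge M}\omega(t)+\frac{M\,\mathbb Ey^2}N.$$
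Letting $N\to\infty$ and then $M\to\infty$ proves (21).

*Step 3: Gaussian comparison.* Put $\zeta'=\zeta1_{\{\|\zeta\|^2\le N\}}$ and $\zeta''=\zeta'-\mathbb E\zeta'$. By (21), $\mathbb E\zeta=0$ and the Cauchy–Schwarz inequality,
$$N\,\mathbb P(\zeta\ne\zeta')\le\epsilon_N,\qquad\sqrt N\,\|\mathbb E\zeta'\|\le\sqrt{\epsilon_N},\qquad\mathbb E\|\zeta''\|^3\le8\,\mathbb E\|\zeta'\|^3\le8\sqrt{N\epsilon_N}.$$
In particular, (20) remains true with $\zeta''$ in place of $\zeta$.

Let $G_N$ be a centred Gaussian vector with the covariance of $\zeta''$. Then $\mathbb E\|G_N\|^2\le1$, and hence $\mathbb E\|G_N\|^4\le3$. Fix $x_0<x'<x$ and a smooth function $g$ with $1_{[x,\infty)}\le g\le1_{[x',\infty)}$. The map $h\mapsto g(\|h\|^2)$ has a bounded third Fréchet derivative.

Following Lindeberg, replace the $\zeta_k''$ one at a time by independent copies of $G_N$. The Taylor terms of orders one and two cancel in expectation. This gives
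$$\Big|\mathbb Eg\Big(\Big\|N^{-1/2}\sum_k\zeta_k''\Big\|^2\Big)-\mathbb Eg(\|G_N\|^2)\Big|\le\frac C{\sqrt N}\big(\mathbb E\|\zeta''\|^3+\mathbb E\|G_N\|^3\big)\longrightarrow0.$$
The variable $\|G_N\|^2$ is a quadratic form as in (19). Hence $\limsup_N\mathbb P(T_N>x)\le\mathbb P(\chi_1^2\ge x')$. Let $x'\uparrow x$.

b) There are $\delta>0$ and $t_j\to\infty$ such that $p_j=\mathbb P(w_X>t_j)$ satisfies $t_jp_j\ge\delta\,\ell_X(t_j)$. Take $N=\lceil1/p_j\rceil$ with $j$ large.

With probability tending to $e^{-1}$, exactly one index $k_*$ has $1+\Phi(X_{k_*})>t_j$. Given this, the sum of the other terms of $A_N$ has mean at most
$$\frac{(N-1)\ell_X(t_j)}{1-p_j}\le\frac{2t_j}\delta.$$
Put $M=2+8/\delta$. By Markov's inequality, with probability at least $1/6$ there is such an index and
$$\sum_k\|\phi(X_k)\|^2\le M\,\|\phi(X_{k_*})\|^2.$$
Fix an $X$-sample in this event. Let $d_k=\phi(X_k)-\bar\phi_N$ and $s^2=\sum_k\|d_k\|^2$. Both $s^2$ and $N\|\bar\phi_N\|^2$ are at most $M\|\phi(X_{k_*})\|^2$. Thus $\|d_{k_*}\|^2\ge s^2/(2M)>0$ for large $N$.

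Let $Y$ take two values, with probabilities $p=1/(8Mx)$ and $1-p$. Let $I_k$ indicate that $Y_k$ takes the first value. If $0<\bar I_N<1$, then (4) gives
$$T_N=\frac{\|\sum_k(I_k-p)d_k\|^2}{s^2\,\bar I_N(1-\bar I_N)}.$$
Condition further on $I_{k_*}=1$, which has probability $p$. For large $N$, each of the events
$$\Big\|\sum_{k\ne k_*}(I_k-p)d_k\Big\|\le2s\sqrt p\qquad\text{and}\qquad\bar I_N\le2p$$
has probability at least $3/4$. On their intersection, if $x$ is large enough,
$$T_N\ge\frac1{2p}\Big(\frac{1-p}{\sqrt{2M}}-2\sqrt p\Big)^2>\frac1{8Mp}=x.$$
Hence $\limsup_N\mathbb P(T_N>x)\ge p/12=1/(96Mx)$. ∎

### 5.2 The power

**Theorem 5.2.** *Fix the two marginal laws. Then $T_N\to\infty$ in probability for every dependent pair $(X,Y)$ with these marginals if, and only if,*
$$r_X(N)\,r_Y(N)=o(N^3).\tag{22}$$

*Proof.* The definition of $r_X$ says that $\mathbb E(1\wedge w_X/r_X(N))=1/N$. By subadditivity of $z\mapsto1\wedge z$,
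$$\mathbb P\big(A_N\ge r_X(MN)\big)\le1/M,\qquad M\in\mathbb N.\tag{23}$$
From $1-e^{-z}\ge(1\wedge z)/2$ we get $\mathbb Ee^{-A_N/r_X(N)}\le e^{-1/2}$. Therefore
$$\mathbb P\big(A_N>r_X(N)/4\big)\ge1-e^{-1/4}.\tag{24}$$

Assume (22). For any joint law and any fixed $M$, with probability at least $1-2/M$,
$$\frac{a_Nb_N}N\le\frac{4A_NB_N}{N^3}\le\frac{4\,r_X(MN)\,r_Y(MN)}{N^3}=o(1).$$
So $a_Nb_N/N\to0$ in probability. Almost surely, $Z_N\to f_{(X,Y)}-f_X\otimes f_Y$ holds $\mu\otimes\nu$-a.e. Fatou's lemma gives $\liminf V_N\ge V(X,Y)$ a.s., cf. [3]. For a dependent pair this bound is strictly positive, and thus $T_N\to\infty$ in probability.

Now let (22) fail. We construct a pair which differs from an independent one only in a bounded region. Choose disjoint bounded Borel sets $E_1,E_2$ with $\mathbb P_X(E_i)>0$, and put
$$E=E_1\cup E_2,\qquad g=\frac{1_{E_1}}{\mathbb P_X(E_1)}-\frac{1_{E_2}}{\mathbb P_X(E_2)}.$$
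Choose $F$ and $h$ in the same way for $\mathbb P_Y$, and take $\epsilon>0$ with $\epsilon\|g\|_\infty\|h\|_\infty\le1$.

Start with an independent pair $(X,Y^\circ)$ having the given marginals. If it lies in $E\times F$, draw $Y$ from $(1+\epsilon g(X)h(y))\,\mathbb P_Y(dy\mid F)$. Otherwise put $Y=Y^\circ$. The pair $(X,Y)$ has density $1+\epsilon g\otimes h$ with respect to $\mathbb P_X\otimes\mathbb P_Y$. So it is dependent and has the given marginals.

Mark the statistics of $(X,Y^\circ)$ with a circle. The vectors $z_k=\psi(Y_k)-\psi(Y_k^\circ)$ are i.i.d. and bounded, and they vanish unless $X_k\in E$. They are centred, since $z_k=(\psi1_F)(Y_k)-(\psi1_F)(Y_k^\circ)$. By (4),
$$V_N\le V_N^\circ+C+\|\bar\phi_N\|\,\|\bar z_N\|,\qquad\|\bar\phi_N\|^2\le2A_N/N.$$
Also $B_N\asymp B_N^\circ$. By Lemma 2.1.c), almost surely for large $N$,
$$T_N\le C\Big(T_N^\circ+\frac{N^3}{A_NB_N^\circ}+N\|\bar z_N\|^2\Big).$$
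The first term has bounded mean by Lemma 2.2, and the third has constant mean.

Along a subsequence we have $r_X(N)r_Y(N)\ge cN^3$. The variables $A_N$ and $B_N^\circ$ are independent. By (24), along this subsequence the middle term is at most $16/c$ with probability at least $(1-e^{-1/4})^2$. Hence $T_N$ does not tend to infinity in probability. ∎

**Corollary 5.3.** *Let $p,q\in(0,1]$.*

a) *Condition (22) holds if $\mathbb E\Phi(X)^p+\mathbb E\Psi(Y)^q<\infty$ and $\frac1p+\frac1q\le3$. It also holds if $X$ and $Y$ satisfy (S).*

b) *Condition (22) fails if $\mathbb P(\Phi(X)>t)\ge ct^{-p}$ and $\mathbb P(\Psi(Y)>t)\ge ct^{-q}$ for large $t$, where $\frac1p+\frac1q\ge3$.*

*Proof.* We have $r^p(1\wedge w_X/r)\le w_X^p$. So the moment condition gives $r_X(N)=O(N)$ for $p=1$. For $p<1$, dominated convergence gives $r_X(N)=o(N^{1/p})$. If $\frac1p+\frac1q=3$, at least one exponent is below $1$, so (22) follows in all cases. Under (S), slow variation gives $r_X(N)=O(N^{1+\epsilon})$ for every $\epsilon>0$. This proves a).

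Part b) follows from $1/N\ge\mathbb P(w_X>r_X(N))$, which gives $r_X(N)\ge cN^{1/p}$. ∎

**Example 5.4.** Take Euclidean distances and Cauchy marginals. By Corollary 4.6, no deterministic centring makes $NV_N^2$ or $NU_N$ tight. But $\ell_X$ and $\ell_Y$ grow logarithmically and satisfy (S). So the test of [17] is asymptotically valid at every level up to $0.215$, and it detects every dependence.

## 6 Gaussian covariance

Let $G_\Phi$ and $G_\Psi$ be measurable centred Gaussian fields with covariances $\langle\phi(x),\phi(x')\rangle$ and $\langle\psi(y),\psi(y')\rangle$. We take them independent of each other and of the sample. With $X^G=G(X)-\mathbb E(G(X)\mid G)$, Gaussian covariance is
$$G^2(X,Y)=\mathbb E\big[X_1^{G_\Phi}X_2^{G_\Phi}Y_1^{G_\Psi}Y_2^{G_\Psi}\big].$$
We say that it *exists* if $G_\Phi(X)$, $G_\Psi(Y)$ and the displayed product are integrable. Under (2) it equals $V^2(X,Y)$ [4, Thm. 7.2].

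**Theorem 6.1.** *Gaussian covariance exists if, and only if, (3) holds. In this case $G^2(X,Y)=V^2(X,Y)$.*

*Proof.* We have $\mathbb E|G_\Phi(X)|=\sqrt{2/\pi}\,\mathbb E\|\phi(X)\|$. So both conditions imply that $\phi(X)$ and $\psi(Y)$ are Bochner integrable, and we may assume this. Centre $\xi_k$ and $\eta_k$ at their means.

The map $\phi(x)\mapsto G_\Phi(x)$ extends to a linear isometry into $L^2(\mathbb P)$. It sends $\mathbb E\phi(X)$ to $\mathbb E(G_\Phi(X)\mid G_\Phi)$. Given the sample, $(X_1^{G_\Phi},X_2^{G_\Phi})$ is therefore centred Gaussian with covariance $(K_{kl})_{k,l\le2}$. It is conditionally independent of the corresponding pair for $Y$.

A centred Gaussian variable with standard deviation $\sigma$ has modulus at least $\sigma/4$ with probability at least $3/4$. So the mean absolute product of a centred Gaussian pair lies between $\sigma_1\sigma_2/32$ and $\sigma_1\sigma_2$. It follows that
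$$\mathbb E\big|X_1^{G_\Phi}X_2^{G_\Phi}Y_1^{G_\Psi}Y_2^{G_\Psi}\big|\asymp\big(\mathbb E\,\|\xi_1\|\|\eta_1\|\big)^2.$$
By Lemma 2.1.b), this is finite exactly under (3). In that case, conditioning on the sample gives
$$G^2(X,Y)=\mathbb E[K_{12}L_{12}]=\|\mathbb E[\xi_1\otimes\eta_1]\|^2=V^2(X,Y).\qquad∎$$

## 7 Conclusion

The first moment condition (2) is exact for only one of the statements considered here, the convergence of the uncentred statistic $NV_N^2$. Strong consistency and Gaussian covariance are characterized by (3). The null limit of the unbiased estimator requires precisely finite distance variances. For the centred plug-in estimator, the tail of $W$ also matters and may add a stable term. The marginal laws for which the chi-squared test is valid and consistent are characterized by (S) and (22), respectively.

We have not characterized consistency in probability, nor classified the limit laws under scalings other than $N$. Theorems 5.1 and 5.2 characterize marginal laws; the test may still work for particular joint laws outside these classes.
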